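\documentclass[12pt]{amsart}
\usepackage[matrix,cmtip,arrow]{xy}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\rt}{\mathbf{r}}
\newcommand{\dcd}{\Delta \circlearrowright \Delta}
\newcommand{\dcop}{\Delta \circlearrowright \Omega_p}
\newcommand{\dcos}{\Delta \circlearrowright \Omega}
\newcommand{\bi}[2]{[#1 \circlearrowright #2]}
\newcommand{\free}[1]{\langle #1 \rangle}

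\title[Reedy structures for rooted actions]{A short proof that the categories encoding rooted actions are Reedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergner and Hackney introduced three categories which govern rooted actions of categories on categories, on nonsymmetric operads, and on symmetric operads. They showed that the first two are elegant Reedy categories and that the third is a generalized Reedy category. We prove all of these results by one short argument, obtaining the same direct and inverse subcategories. It rests on a bound for the number of vertices in an operation and on an identity between idempotents.
\end{abstract}

\maketitle

\section{Introduction}

Inductive arguments with simplicial objects rely on the Reedy structure of $\Delta$ and on the Eilenberg--Zilber lemma \cite{ez}. Bergner and Rezk call a Reedy category \emph{elegant} when its presheaves satisfy this lemma, and they show that the Reedy and injective model structures on simplicial presheaves then agree \cite{br}. The category $\Omega$ of trees \cite{mw} has nontrivial automorphisms, so it requires the generalized Reedy structures of Berger and Moerdijk \cite{bm}.

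For their study of group actions on operads \cite{bh-segal}, Bergner and Hackney constructed categories $\dcd$, $\dcop$ and $\dcos$, whose objects $\bi{n}{S}$ are formal actions of $[n]$ on a tree $S$. The main result of \cite{bh} says that $\dcd$ and $\dcop$ are elegant Reedy categories, and that $\dcos$ has a generalized Reedy structure extending that of $\dcop$. The difficulty is that acting freely on $S$ produces a large operad, and a map between objects may send a tree anywhere in it. The proof in \cite{bh} measures the size of this operad and follows injectivity and surjectivity through each stage of its construction, first for categories and then for operads. It also draws on strong pushouts in $\Delta$ and $\Omega_p$, and on a crossed group for the symmetric case.

Our purpose is to prove the same result (Theorems \ref{T:strict} and \ref{T:symmetric}) directly, treating the three categories together. We take the direct maps to be those which preserve non-identities and the inverse maps to be the split epimorphisms. A map is then factored by collapsing whatever it sends to identities. Each stage of the free action increases the possible number of vertices in an operation by at most one, so $2n+|V(S)|+1$ serves as a degree. Finally, each collapse has a preferred section, and alternating the idempotents of two collapses produces the idempotent of their union. This identity gives elegance. We use no Reedy-theoretic property of $\Delta$ or $\Omega$, and no result of \cite{bh}.

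Several ingredients are borrowed. The objects and their universal property, which we reprove as Proposition \ref{P:universal}, come from \cite{bh}. Collapsing unary vertices is the usual way to factor maps of trees \cite{mw}. Arguing through sections goes back to \cite{ez}, and is developed in \cite[\S 4]{br}, \cite[\S 6]{bm} and \cite{campion}. The closest precedent for our pushout argument is the one for $\Omega$ in \cite[3.1.6]{moerdijk} and \cite[\S 2]{mn}; the latter chooses compatible sections case by case for pairs of elementary degeneracies. For linear trees our idempotents are the familiar ones of the Catalan monoid, and Li uses similar idempotents on a different category of trees \cite{li}.

\subsection{Trees and free operads}

All operads are colored. A \emph{tree} is a finite planar rooted tree, in which vertices with no inputs are allowed, and we fix one tree in each planar isomorphism class. We write $V(S)$ for the set of vertices of $S$ and $\rt$ for its root edge. The vertices freely generate a nonsymmetric operad $\Omega_p(S)$ and a symmetric operad $\Omega(S)$, whose colors are the edges. A category is a nonsymmetric operad with only unary operations, and in this way $[k]$ corresponds to the linear tree with $k$ vertices.

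An operation $g$ of a free operad is a tree whose edges are labeled by colors and whose vertices are labeled by generators, together with an ordering of its leaves in the symmetric case. Composition is grafting. The number $|g|$ of vertices is additive under composition and vanishes only for identities. The operations of $\Omega_p(S)$ and $\Omega(S)$ are subtrees of $S$, and are determined by their inputs and output. Hence a map into either operad is determined by its effect on colors.

\subsection{Reedy structures and elegance}

A \emph{generalized Reedy structure} \cite{bm} on a small category $\R$ is given by subcategories $\R^+$ and $\R^-$ containing all objects, and a degree $d(r)\in\mathbb{N}$ for each object $r$, such that:
\begin{enumerate}[(i)]
\item degree is preserved by isomorphisms, raised by the non-invertible maps of $\R^+$, and lowered by those of $\R^-$;
\item the maps lying in both $\R^+$ and $\R^-$ are exactly the isomorphisms;
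\item each map is a map of $\R^-$ followed by a map of $\R^+$, uniquely up to isomorphism;
\item an isomorphism $\theta$ with $\theta X=X$ for some $X\in\R^-$ is an identity.
\end{enumerate}
The structure is \emph{dualizable} if an isomorphism $\theta$ with $X\theta=X$ for some $X\in\R^+$ is also necessarily an identity. When all isomorphisms are identities, (i)--(iv) amount to the definition of a (strict) \emph{Reedy category}.

A commutative square is a \emph{strong pushout} if the Yoneda embedding takes it to a pushout of presheaves. By the Yoneda lemma, this means that every presheaf takes it to a pullback of sets. As in \cite{bh}, we define a Reedy category to be \emph{elegant} if any two maps of $\R^-$ with a common source can be completed to a square in $\R^-$ which is a strong pushout in $\R$. This is equivalent to the condition mentioned above \cite[\S 3]{br}.

\section{Rooted actions}\label{S:actions}

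In this section and the next, operads are either all nonsymmetric or all symmetric, and $\free{S}$ stands for $\Omega_p(S)$ or $\Omega(S)$ accordingly. We write $s(h)$ for the list of inputs of an operation $h$, and $t(h)$ for its output.

\begin{defn}
A \emph{rooted action} $\mca\circlearrowright\mcp$ of a category on an operad assigns to each color $c$ of $\mcp$ an object $\mu(c)$ of $\mca$, its \emph{moment}. Put $\mu(h)=\mu(t(h))$. The action also assigns to each operation $h$ and each morphism $f\colon\mu(h)\to x$ an operation $f\bullet h$ with inputs $s(h)$ and moment $x$. We require
\[ \id\bullet h=h, \qquad (f'f)\bullet h=f'\bullet(f\bullet h), \]
and, in the symmetric case, $f\bullet\sigma^*h=\sigma^*(f\bullet h)$ for permutations $\sigma$. A map of rooted actions consists of a functor $\hat\alpha$ and an operad map $\hat\beta$ with $\mu\hat\beta=\hat\alpha\mu$ and $\hat\beta(f\bullet h)=\hat\alpha(f)\bullet\hat\beta(h)$.
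\end{defn}

We recall the rooted action $\bi{n}{S}=\mcc_{n,S}\circlearrowright\mco_{n,S}$ of \cite{bh}. The category $\mcc_{n,S}$ is the disjoint union of $[n]$, with generators $p_i\colon i-1\to i$, and an isolated object $*_e$ for each edge $e\neq\rt$. In the nonsymmetric case, start with $\mco_{0,S}=\Omega_p(S)$, where $\mu(\rt)=0$ and $\mu(e)=*_e$ for $e\neq\rt$. To pass from $\mco_{i-1,S}$ to $\mco_{i,S}$, freely adjoin for each operation $h$ of moment $i-1$ a color $(i,h)$ of moment $i$ and a generator
\[ p_i\bullet h\colon s(h)\longrightarrow(i,h). \]
The new generators have new outputs, so
\begin{equation}\label{E:stage}
\text{an operation whose output is a color of $\mco_{i,S}$ lies in $\mco_{i,S}$.}
\end{equation}
Thus $p_i$ acts on every operation of $\mco_{n,S}$ of moment $i-1$, and composites of the $p_i$ act by iteration. In the symmetric case, $\mco_{n,S}$ is the symmetrization of this operad, that is, the free symmetric operad on the same generators. The action extends by $f\bullet\sigma^*h=\sigma^*(f\bullet h)$. We also allow $S=\varnothing$, in which case $\mcc_{n,S}=[n]$ and the operad is empty.

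\begin{defn}
Let $\R$ be the full subcategory of rooted actions on the objects $\bi{n}{S}$. It is denoted $\dcop$ in the nonsymmetric case and $\dcos$ in the symmetric case. The category $\dcd$ is the full subcategory of $\dcop$ on the objects for which $S$ is linear or empty.
\end{defn}

For linear $S$ all operations are unary, so these are the actions on categories denoted $\bi{n}{k}$ in \cite{bh}, with $k=|V(S)|$. The empty case is $k=-1$.

\begin{prop}\label{P:universal}
Restriction identifies maps $\bi{n}{S}\to\mca\circlearrowright\mcp$ with pairs
\[ \alpha\colon[n]\to\mca, \qquad \beta\colon\free{S}\to\mcp \]
such that $\mu\beta(\rt)=\alpha(0)$. There is no condition if $S=\varnothing$.
\end{prop}

\begin{proof}
The condition is necessary, and an extension of $(\alpha,\beta)$ must satisfy
\[ \hat\alpha(*_e)=\mu\beta(e), \qquad \hat\beta(p_i\bullet h)=\alpha(p_i)\bullet\hat\beta(h). \]
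Conversely, these formulas define an extension by induction on $i$. Indeed, $\hat\beta(h)$ has moment $\alpha(i-1)$, so the last expression is an operation with inputs $\hat\beta(s(h))$ and moment $\alpha(i)$. We send the new color $(i,h)$ to its output and extend by freeness. The result respects moments and the action of each $p_i$, hence the whole action. In the symmetric case we also use that both actions commute with permutations.
\end{proof}

We therefore write maps as $X=(\alpha,\beta)$. For a map with target $\bi{m}{R}$, the image of $\beta$ need not lie in $\free{R}$. The next lemma is all we need to control it.

\begin{lem}\label{L:size}
If $g$ is an operation of $\mco_{a,R}$, then $|g|\leq|V(R)|+a$, and the edges of $g$ have distinct colors.
\end{lem}

\begin{proof}
We use induction on $a$. If $a=0$, then $g$ is a subtree of $R$. For $a>0$, we may assume by \eqref{E:stage} that $g$ is a non-identity operation whose output is a new color $(a,h)$. Up to the order of its inputs,
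\[ g=(p_a\bullet h)\circ(g_1,\dots,g_k) \]
with the $g_j$ in $\mco_{a-1,R}$. Since $h$ has the same inputs as $p_a\bullet h$, we can form $g'=h\circ(g_1,\dots,g_k)$ in $\mco_{a-1,R}$. The $g_j$ are disjoint subtrees of $g'$. The tree $g$ consists of these, one more vertex, and a root edge whose color does not occur in $g'$. So both claims for $g$ follow from those for $g'$.
\end{proof}

\section{Factorizations and strong pushouts}\label{S:reedy}

\begin{defn}
Define the degree by
\[ d\bi{n}{S}=2n+|V(S)|+1 \quad (S\neq\varnothing), \qquad d\bi{n}{\varnothing}=2n. \]
Let $\R^+$ consist of the maps for which $\hat\alpha$ and $\hat\beta$ send non-identities to non-identities. Let $\R^-$ consist of the split epimorphisms.
\end{defn}

Both classes are subcategories containing the isomorphisms. A section of any map lies in $\R^+$, since the map itself preserves identities.

Call $p_1,\dots,p_n$ and the vertices of $S$ the \emph{basic morphisms} of $\bi{n}{S}$. For a map $X$ with this source, let $K(X)$ be the set of basic morphisms which $X$ sends to identities. Each member of $K(X)$ is \emph{unary}: it is some $p_i$ or a vertex with one input.

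\begin{lem}\label{L:plus}
A map $X$ of $\R$ lies in $\R^+$ if and only if $K(X)=\varnothing$.
\end{lem}

\begin{proof}
Necessity is clear, so suppose that $K(X)=\varnothing$. In a free category or operad, a composite is an identity only if all of its factors are. It therefore suffices to consider generators, and the only ones which are not basic are the $p_i\bullet h$. The image of such a generator is $\alpha(p_i)\bullet\hat\beta(h)$. Since $\alpha(p_i)$ is not an identity, this image is a generator $p_j\bullet h'$, up to the order of its inputs.
\end{proof}

\begin{prop}\label{P:degree}
Let $X=(\alpha,\beta)\colon\bi{n}{S}\to\bi{m}{R}$ lie in $\R^+$. Then $\alpha$ is injective on objects, $\beta$ is injective on colors, and
\[ d\bi{n}{S}\leq d\bi{m}{R}. \]
If equality holds, then $\alpha$ is the identity of $[n]$ and $\beta$ is an isomorphism onto $\free{R}$, so $X$ is invertible.
\end{prop}

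\begin{proof}
If $\alpha(0)\in[m]$, then $\alpha$ is strictly increasing, and we put $a=\alpha(0)$. Otherwise $\alpha$ is constant at an isolated object, which forces $n=0$, and we put $a=0$. Either way $\alpha$ is injective and $n\leq m-a$. If $S=\varnothing$, the inequality follows, and equality forces $R=\varnothing$, $n=m$ and $\alpha=\id$.

Suppose that $S\neq\varnothing$, so that $R\neq\varnothing$. Let $g$ be the image under $\beta$ of the operation given by the whole tree $S$. It is obtained from $S$ by substituting the tree $\beta(v)$ for each vertex $v$. Each $\beta(v)$ has at least one vertex, so $|V(S)|\leq|g|$ and distinct edges of $S$ remain distinct in $g$. The output of $g$ has moment $\alpha(0)$, so $g$ lies in $\mco_{a,R}$ by \eqref{E:stage}. Lemma \ref{L:size} now shows that $\beta$ is injective on colors and that
\[ 2n+|V(S)|\;\leq\;2(m-a)+|g|\;\leq\;2m+|V(R)|-a. \]
This proves the inequality.

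If the degrees are equal, then $a=0$, $n=m$ and $|V(S)|=|g|=|V(R)|$. Thus $g$ is a subtree of $R$ containing every vertex, hence is all of $R$, and each $\beta(v)$ has exactly one vertex. So $\beta$ is an isomorphism onto $\free{R}$. Then $\alpha(0)=\mu(\rt)=0$, and $\alpha$ is the identity.
\end{proof}

\begin{example}\label{Ex:trade}
In $\dcd$, consider the map $\bi{0}{1}\to\bi{1}{0}$ which sends the only vertex to $p_1\bullet\id_{\rt}$. It lies in $\R^+$, is not invertible, and preserves $n+|V(S)|$. This explains the coefficient $2$ in the degree.
\end{example}

We turn to the inverse maps. Let $A$ be a set of unary basic morphisms of $r=\bi{n}{S}$. An \emph{$A$-class} is an equivalence class of objects of $[n]$, or of edges of $S$, for the relation generated by identifying the input and output of each member of $A$. Each class is a chain. Its \emph{base} is its least object, or its edge nearest the root. In particular, $0$ and $\rt$ are bases.

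Deleting the members of $A$ and contracting each class to a single object or edge gives an ordinal $[n']$ and a tree $S'$ (empty if $S$ is). Put $r/A=\bi{n'}{S'}$. The quotient maps $[n]\to[n']$ and $\free{S}\to\free{S'}$ preserve $0$ and the root, so by Proposition \ref{P:universal} they define a map
\[ q_A\colon r\longrightarrow r/A. \]
It sends the members of $A$ to identities, and the other basic morphisms bijectively to those of $r/A$.

\begin{lem}\label{L:collapse}
Let $A$ and $B$ be sets of unary basic morphisms of $r$.
\begin{enumerate}
\item\label{factor} A map $X$ with source $r$ factors through $q_A$ if and only if $A\subseteq K(X)$.
\item\label{section} The map $q_A$ has a section $s_A$ for which the idempotent $\epsilon_A=s_Aq_A$ sends each object of $[n]$ and each edge of $S$ to the base of its $A$-class.
\item\label{alternate} For $N=|A\cup B|$ we have $(\epsilon_A\epsilon_B)^N=\epsilon_{A\cup B}$.
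\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{factor}, necessity is clear. If $X=(\alpha,\beta)$ sends $A$ to identities, then $\alpha$ and $\beta$ are constant on $A$-classes. Their values on the remaining basic morphisms define maps on $[n']$ and $\free{S'}$, by freeness. These maps take the same values on $0$ and the root as $\alpha$ and $\beta$ do, so Proposition \ref{P:universal} gives the factorization.

For \eqref{section}, send each class to its base. On $[n']$ this is order-preserving. If $v\notin A$ is a vertex of $S$, then its inputs are bases. We send $v$ to its composite with the string of vertices of $A$ leading from its output to the base of that class. This defines $\free{S'}\to\free{S}$. Since $0$ and $\rt$ are bases, the two maps together give $s_A\colon r/A\to r$. The composite $q_As_A$ fixes all objects of $[n']$ and all edges of $S'$, so it is the identity.

In \eqref{alternate}, all the maps involved take $[n]$ to $[n]$ and $\free{S}$ to $\free{S}$, so it suffices to compare them on objects and edges. Both $\epsilon_A$ and $\epsilon_B$ preserve each $(A\cup B)$-class and move its elements weakly toward its base. An element other than the base is joined to the next element in that direction by a member of $A$ or of $B$, so it is moved by $\epsilon_A$ or by $\epsilon_B$. Hence $\epsilon_A\epsilon_B$ moves it strictly toward the base, which it reaches after at most $N$ steps.
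\end{proof}

\begin{thm}\label{T:general}
The data above form a dualizable generalized Reedy structure on $\R$. The maps of $\R^-$ are exactly the composites $\theta q_A$ with $\theta$ an isomorphism.
\end{thm}

\begin{proof}
Proposition \ref{P:degree} gives axiom (i) for $\R^+$. Applied to an isomorphism and its inverse, it shows that isomorphisms preserve degree. A section of a non-invertible map of $\R^-$ is a non-invertible map of $\R^+$, so the former lowers degree. This proves (i), and (ii) follows.

Given a map $X$, Lemma \ref{L:collapse}\eqref{factor} lets us write
\begin{equation}\label{E:factorization}
X=X^+q_{K(X)}.
\end{equation}
By construction $K(X^+)=\varnothing$, so $X^+\in\R^+$ by Lemma \ref{L:plus}. Also $q_{K(X)}\in\R^-$ by Lemma \ref{L:collapse}\eqref{section}. If $X$ is a split epimorphism, then so is $X^+$, which is therefore invertible by (ii). This gives the description of $\R^-$. Any factorization as in (iii) thus has the form $X=Y(\theta q_A)$ with $Y\in\R^+$. Since $Y\theta$ preserves non-identities, $K(X)=K(q_A)=A$. Since $q_A$ is an epimorphism, $Y\theta=X^+$. This proves (iii).

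Axiom (iv) holds because the maps of $\R^-$ are epimorphisms. Finally, suppose that $X\theta=X$ with $X=(\alpha,\beta)\in\R^+$ and $\theta$ invertible. By Proposition \ref{P:degree}, $\theta=(\id,\vartheta)$ for an automorphism $\vartheta$ of $\free{S}$, and $\beta$ is injective on colors. Then $\beta\vartheta=\beta$ forces $\vartheta=\id$.
\end{proof}

\begin{thm}\label{T:pushout}
Any two maps of $\R^-$ with a common source can be completed to a square in $\R^-$ which is a strong pushout in $\R$.
\end{thm}

\begin{proof}
Up to isomorphisms of their targets, the two maps are $q_A$ and $q_B$. Put $C=A\cup B$. By Lemma \ref{L:collapse}\eqref{factor} there is a commutative square
\[ \xymatrix{
r \ar[r]^-{q_A} \ar[d]_{q_B} & r/A \ar[d] \\
r/B \ar[r] & r/C
} \]
with diagonal $q_C$. The two new maps are split epimorphisms because $q_C$ is one.

Let $P$ be a presheaf on $\R$. Since $q_As_A=\id$, the map $q_A^*$ identifies $P(r/A)$ with the set $\Fix(\epsilon_A)\subseteq P(r)$ of elements fixed by $\epsilon_A^*$, and likewise for $B$ and $C$. So $P$ takes our square to a square of inclusions, which is a pullback provided that
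\[ \Fix(\epsilon_A)\cap\Fix(\epsilon_B)\subseteq\Fix(\epsilon_C). \]
This holds by Lemma \ref{L:collapse}\eqref{alternate}.
\end{proof}

\section{Linear, planar and nonplanar trees}\label{S:cases}

We can now read off the theorems of \cite{bh}.

\begin{thm}\label{T:strict}
The categories $\dcop$ and $\dcd$ are elegant (strict) Reedy categories.
\end{thm}

\begin{proof}
By Proposition \ref{P:degree}, an isomorphism of $\dcop$ comes from a planar isomorphism of trees, and so is an identity. Theorems \ref{T:general} and \ref{T:pushout} then give the result for $\dcop$.

The full subcategory $\dcd$ contains $r/A$ whenever it contains $r$. It therefore contains the factorizations \eqref{E:factorization} of its maps, and the squares of Theorem \ref{T:pushout} for its objects $r$. These squares remain strong pushouts, since pushouts of presheaves are computed objectwise.
\end{proof}

\begin{thm}\label{T:symmetric}
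The category $\dcos$ has a dualizable generalized Reedy structure which extends the Reedy structure of $\dcop$.
\end{thm}

\begin{proof}
The structure is that of Theorem \ref{T:general}. Symmetrization embeds $\dcop$ in $\dcos$ as a subcategory containing all objects, and does not change degrees or the sets $K(X)$. In either category, a map $X\colon r\to r'$ lies in $\R^+$ exactly when $K(X)=\varnothing$. It lies in $\R^-$ exactly when $X^+$ is invertible, that is, when $d(r/K(X))=d(r')$. Hence both subcategories restrict to those of $\dcop$.
\end{proof}

The theorems are now proved. It remains to check that our subcategories are the ones chosen in \cite{bh}, where they are defined by the following conditions.

\begin{prop}\label{P:compare}
Let $X=(\alpha,\beta)\colon\bi{n}{S}\to\bi{m}{R}$ be a map of $\dcop$. It lies in $\R^+$ if and only if $\alpha$ is injective on objects and $\beta$ is injective on colors. It lies in $\R^-$ if and only if
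\begin{enumerate}[\upshape(a)]
\item the image of $\alpha$ contains every object of $[m]$,
\item $\hat\beta$ is surjective on colors, and
\item $\beta$ sends leaves of $S$ to leaves of $R$.
\end{enumerate}
For maps of $\dcd$, condition \textup{(c)} may be omitted.
\end{prop}

\begin{proof}
The injectivity conditions imply that $K(X)=\varnothing$, so the first claim follows from Lemma \ref{L:plus} and Proposition \ref{P:degree}.

Each $q_A$ satisfies (a) and (c) by construction, and (b) because it has a section. Conversely, suppose that $X$ satisfies the conditions. Then so does $X^+$, since $q_{K(X)}$ maps leaves onto leaves. We may thus assume that $X\in\R^+$, and must show that $X$ is invertible. By (a), $n=m$ and $\alpha=\id$. If $S=\varnothing$, then $R=\varnothing$ by (b) and we are done. Otherwise $\beta(\rt)$ has moment $0$, so $\beta$ lands in $\Omega_p(R)$ by \eqref{E:stage}. Each color $(i,h)$ is sent to a color of moment $i\geq1$, so (b) makes $\beta$ a bijection on edges. The tree $R$ has at least as many leaves as $S$, either by (c) or because both trees are linear. The vertices of a tree correspond to its non-leaf edges, so $|V(R)|\leq|V(S)|$. Now Proposition \ref{P:degree} shows that $X$ is invertible.
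\end{proof}

\begin{rem}
Only the degree function differs from that of \cite{bh}. This change affects neither elegance nor the Reedy model structures, which depend only on $\R^+$ and $\R^-$. We also note that the elegance proofs in the arXiv version of \cite{bh} describe maps into $\bi{m}{R}$ as pairs of maps into $[m]$ and $\Omega_p(R)$, which leaves out maps such as that of Example \ref{Ex:trade}. The proof of Theorem \ref{T:pushout} needs no such description. It also supplies strong pushouts in the symmetric case, so $\dcos$ is an Eilenberg--Zilber category in the sense of \cite{campion}.
\end{rem}

\end{document}
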